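\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbbm 1}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Integrated $L^1$ Convergence Rate\\[2pt]
of the Block Isotonic Regression Estimator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}{\bf Abstract}\end{center}
\begin{small}
Fokianos, Leucht and Neumann showed that the max-min estimator over hyperrectangles recovers a $d$-variate isotonic regression function at the rate $n^{-1/(d+2)}$ in integrated $L^1$ loss. They extended this result to time series with count-valued covariates and a trend. We give one short, self-contained proof of both theorems. A deterministic halving argument replaces the Bickel--Wichura fluctuation inequality, and a single weighting of the errors replaces dyadic peeling. The main probabilistic tool left is the orthogonality of martingale differences. The resulting bound holds for every sample size and uses only second moments.
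\end{small}

\medskip
\noindent{\bf Keywords:} Block estimator, martingale differences, maximal inequality, multivariate isotonic regression, rate of convergence.

\section{Introduction}\label{S1}

The setting of this note is the regression model
\begin{equation}\label{model}
Y_t=f(I_t)+\varepsilon_t,\qquad E(\varepsilon_t\mid I_t)=0\ \text{ a.s.},\qquad t=1,\dots,n .
\end{equation}
The unknown function $f\colon D\to\R$, $D\subseteq\R^d$, is isotonic: $f(x)\le f(y)$ whenever $x\preceq y$, that is, whenever $x_i\le y_i$ for all $i$. The data may be independent, or they may form a time series in which $I_t$ contains lagged responses.

The isotonic least squares estimator is a max-min of sample means over intersections of upper and lower sets; see \citet{RWD88}. For $d=1$ it attains the rate $n^{-1/3}$; see \citet{Dur02} and \citet{Zha02}. For $d\ge2$ these classes of sets are very large, and the risk bounds of \citet{HWCS19} carry logarithmic factors. \citet{FLN}, abbreviated FLN below, proposed to average over hyperrectangles only. They proved the integrated $L^1$ rate $n^{-1/(d+2)}$ for independent data and a corresponding rate for dependent data. \citet{DZ20} obtained a wide range of risk bounds for this \emph{block estimator}, and \citet{HZ20} derived its limit distribution.

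The difficulty is to bound a supremum of error averages over hyperrectangles, with two moments only and without losing a logarithm. If the errors are independent given the design, a multiparameter version of Doob's inequality is available, and this is the route of \citet{DZ20}. It is closed in an autoregression, where later regressors reveal earlier errors. FLN instead split the supremum over a dyadic scheme of nested hyperrectangles. On each of them they invoke Theorem~1 of \citet{BW71}, which in turn rests on the fluctuation inequalities of \citet{Che56} and \citet{Bil68} and on an induction over the dimension. We know of no other proof for dependent data.

Our aim is to prove both theorems of FLN without these tools. Two observations suffice. First, dividing each error by one fixed weight reduces the supremum of averages, for both signs and all scales at once, to a single supremum of sums. Second, a sum over a hyperrectangle can be bounded by repeatedly halving the whole space. By the inequality
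\begin{equation}\label{key}
|s|+|s'|\;\le\;|s+s'|+2\min(|s|,|s'|)\;\le\;|s+s'|+2\,|ss'|^{1/2},
\end{equation}
each cut costs only the geometric mean of the sums over the two halves. The halves are disjoint, so the product of these sums contains no squared error, and it has a small second moment. The costs then add up to a geometric series, in every dimension.

Several ingredients are borrowed. From FLN we keep the grid, the comparison with neighbouring cells, the thinning of time modulo $d$ and the moment bound \eqref{mixed}. Weighting followed by summation by parts is the device behind the inequality of \citet{HR55}; \citet{SS76} used it for multiple indices. Controlling a maximum through pairs of adjacent blocks is Chentsov's idea, and dyadic proofs for one parameter are given by \citet[Section~10]{Bil99} and \citet[Lemma~2.4]{MZ26}. Our treatment of atoms is the midpoint rule of \citet{GM59}. Lemma~\ref{Lmax} is an inequality of Bickel--Wichura type, and we claim no novelty for its statement. What we have not found elsewhere is its proof through the pathwise bound \eqref{path}.

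Sections~\ref{S2} and~\ref{S3} state the results for independent and for dependent data. Section~\ref{S4} contains the complete proofs. References to FLN follow the arXiv version of their paper.

\section{The convergence rate under independence}\label{S2}

A \emph{box} is a product of $d$ intervals of any kind. For a box $R$ that contains an observation, put
\[
\Av_Y(R)=\frac{\sum_{t=1}^nY_t\,\ind(I_t\in R)}{\#\{t\le n\colon I_t\in R\}},
\]
and define $\Av_\varepsilon(R)$ in the same way. With $[a,b]=\{u\in\R^d\colon a\preceq u\preceq b\}$, let
\[
\underline f_n(x)=\max_{a\preceq x}\,\min_{b\succeq x}\Av_Y([a,b]),\qquad
\overline f_n(x)=\min_{b\succeq x}\,\max_{a\preceq x}\Av_Y([a,b]).
\]
The block estimator $\widehat f_n$ is any measurable function lying between these two. An average depends only on which observations the box contains, so we may allow infinite corners. Boxes without observations need a convention \citep[Section~2]{DZ20}, but its choice is immaterial here. We use only the following immediate consequence of the definition. If $a\preceq x\preceq b$ and both $[a,x]$ and $[x,b]$ contain observations, then
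\begin{equation}\label{sandwich}
\min_{v\succeq x}\Av_Y([a,v])\;\le\;\widehat f_n(x)\;\le\;\max_{u\preceq x}\Av_Y([u,b]).
\end{equation}

In this section $D=[0,1]^d$, the pairs $(I_t,\varepsilon_t)$ are independent and identically distributed, and the following condition holds.
\begin{itemize}
\item[{\bf(A1)}]
\begin{itemize}
\item[(i)] $I_t$ has a density $p$ on $[0,1]^d$ with $0<C_1\le p\le C_2<\infty$.
\item[(ii)] $E(\varepsilon_t\mid I_t)=0$ and $E(\varepsilon_t^2\mid I_t)\le\sigma^2<\infty$ a.s.
\end{itemize}
\end{itemize}
Let $M_n=\lfloor n^{1/(d+2)}\rfloor$ and $h_n=1/M_n$. Let $A_n$ be the event that each of the cubes $\prod_{i}((k_i-1)h_n,k_ih_n]$, $k\in\{1,\dots,M_n\}^d$, contains at least $(C_1/2)\,n^{2/(d+2)}$ of the points $I_t$. Put $D_n=[h_n,1-h_n]^d$.

\begin{thm}[FLN, Theorem 2.1]\label{T2}
Under {\rm(A1)},
\[
E\left[\int_{D_n}|\widehat f_n(x)-f(x)|\,dx\;\ind_{A_n}\right]=O\big(n^{-1/(d+2)}\big).
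\]
\end{thm}

Chernoff's bound gives $P(A_n^c)\le M_n^d\exp(-C_1n^{2/(d+2)}/8)$, which tends to zero. Hence the integral itself is $O_P(n^{-1/(d+2)})$.

\section{The convergence rate under dependence}\label{S3}

Now let $I_t=(X_t,Z_t)$, where $X_t$ takes values in $\N_0^{d_1}$, $Z_t$ takes values in $\R^{d_2}$, and $d=d_1+d_2\ge1$. Either dimension may be zero. All variables may depend on $n$, so one component of $Z_t$ may be the trend $t/n$. Write $\F_t=\sigma(I_1,\varepsilon_1,\dots,I_t,\varepsilon_t)$, and let $\F_t$ be trivial for $t\le0$. We assume the following, with finite constants that do not depend on $n$.
\begin{itemize}
\item[{\bf(A2)}]
\begin{itemize}
\item[(i)] $E(\varepsilon_t\mid\F_{t-1},I_t)=0$ and $E(\varepsilon_t^2\mid\F_{t-1},I_t)\le\sigma^2$ a.s.
\item[(ii)] $\osc(f):=\sup_Df-\inf_Df<\infty$.
\end{itemize}
\item[{\bf(A3)}]
\begin{itemize}
\item[(i)] For some continuous distribution functions $G_1,\dots,G_{d_2}$ and all $a\preceq b$,
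\[
\sum_{t=1}^nP\Big(Z_t\in\prod_{i=1}^{d_2}(a_i,b_i]\Big)\le C_2\,n\prod_{i=1}^{d_2}\big(G_i(b_i)-G_i(a_i)\big)+1 .
\]
\item[(ii)] $P(I_t\in R\mid\F_{t-d})\le C_3\,P(I_t\in R)$ a.s.\ for every box $R$.
\end{itemize}
\end{itemize}
These are the assumptions of FLN, except that we omit their mixing condition and their lower bound on the design distribution.

Let $M=\lfloor n^{1/(d_2+2)}\rfloor$. Put $q_{i,j}=G_i^{-1}(j/M)$ for $0<j<M$, together with $q_{i,0}=-\infty$ and $q_{i,M}=\infty$. The intervals $(q_{i,j-1},q_{i,j}]\cap\R$, $1\le j\le M$, are the \emph{strips} in direction $i$. Fix $K\in\N$. For $m\in\{0,\dots,K\}^{d_1}$ and $k\in\{1,\dots,M\}^{d_2}$, the \emph{cell} $B_{m,k}$ is the product of $\{m\}$ with the strips numbered $k_1,\dots,k_{d_2}$. A cell is \emph{inner} if $1<k_i<M$ for all $i$. The union of the inner cells is denoted by $\widetilde D_n$ and is understood to lie in $D$.

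Let $\nu$ be the product of counting measure on $\N_0^{d_1}$ and the distributions $G_1,\dots,G_{d_2}$, so that $\nu(B_{m,k})=M^{-d_2}$. For $C_4>0$, define
\[
\widetilde A_n=\big\{\text{every cell contains at least }C_4\,n^{2/(d_2+2)}\text{ of the points }I_t\big\}.
\]
FLN end the outermost strips at $G_i^{-1}(0)$ and $G_i^{-1}(1)$, so $\widetilde A_n$ contains their event. The next result therefore implies their Theorem~3.1.

\begin{thm}\label{T3}
Under {\rm(A2)} and {\rm(A3)}, for every $C_4>0$ and every $n$,
\begin{multline*}
E\left[\int_{\widetilde D_n}|\widehat f_n(x)-f(x)|\,\nu(dx)\;\ind_{\widetilde A_n}\right]\\
\le C\,(K+1)^{d_1}\left(\osc(f)+\frac{\sigma\sqrt{(C_2+1)\,C_3}}{C_4}\right)n^{-1/(d_2+2)},
\end{multline*}
where $C$ depends only on $d$.
\end{thm}

The two omitted conditions serve in FLN to show that $P(\widetilde A_n)\to1$ for small $C_4$. That is a separate statement about the design, and we neither use nor reprove it.

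\section{Proofs and an auxiliary result}\label{S4}

The theorems are proved in Section~\ref{SS41}. They rely on one maximal inequality, which is stated and proved in Section~\ref{SS42}.

\subsection{Proofs of the main results}\label{SS41}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Theorem~\ref{T3} with $d_1=0$, each $G_i$ uniform on $[0,1]$, $C_3=1$ and $C_4=C_1/2$. Conditions (A2)(i) and (A3) follow from (A1) and independence, and $\osc(f)=f(1,\dots,1)-f(0,\dots,0)$ is finite. Moreover $A_n\subseteq\widetilde A_n$, and $D_n$ differs from $\widetilde D_n$ by a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Extend $f$ to $[-\infty,\infty]^d$ by $f(y)=\sup\{f(u)\colon u\in D,\ u\preceq y\}$, with the value $\inf_Df$ if this set is empty. The extension is isotonic and has the same bounds. Write $x_{m,k}=(m,q_{1,k_1},\dots,q_{d_2,k_{d_2}})$, $\one=(1,\dots,1)$ and $L=C_4\,n^{2/(d_2+2)}$. If $d_2=0$, empty products equal one and the bias term below vanishes.

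Fix an inner cell $B_{m,k}$. Let $\mathcal R$ be the family of boxes that meet $B_{m,k}$ and contain at least one whole cell. On $\widetilde A_n$, put $W_{m,k}=\sup_{R\in\mathcal R}|\Av_\varepsilon(R)|$.

For $x\in B_{m,k}$, use \eqref{sandwich} with $a=x_{m,k-2\cdot\one}$ and $b=x_{m,k+\one}$. Since $[a,x]\supseteq B_{m,k-\one}$ and $[x,b]\supseteq B_{m,k+\one}$, all boxes in \eqref{sandwich} belong to $\mathcal R$. Also $f\ge f(a)$ on $[a,v]$ and $f\le f(b)$ on $[u,b]$. Thus, on $\widetilde A_n$, both $\widehat f_n(x)$ and $f(x)$ are between $f(a)-W_{m,k}$ and $f(b)+W_{m,k}$, and in fact $f(a)\le f(x)\le f(b)$. Therefore
\begin{equation}\label{basic}
|\widehat f_n(x)-f(x)|\le f(x_{m,k+\one})-f(x_{m,k-2\cdot\one})+W_{m,k}.
\end{equation}

\emph{The bias.} Fix $m$ and sum over the inner cells. The index $k+\one$ runs through $\{3,\dots,M\}^{d_2}$, and $k-2\cdot\one$ runs through $\{0,\dots,M-3\}^{d_2}$. Common indices cancel. The same number remains on each side, and it is at most $3d_2M^{d_2-1}$. Hence
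\begin{equation}\label{bias}
\sum_k\big(f(x_{m,k+\one})-f(x_{m,k-2\cdot\one})\big)\,\nu(B_{m,k})\le\frac{3d_2\osc(f)}{M}.
\end{equation}

\emph{The stochastic part.} For $u=(y,z)\in\R^{d_1}\times\R^{d_2}$, let $w_i(u)=1+|j-k_i|$ when $z_i$ lies in the $j$th strip in direction $i$. Define
\[
w=w_1\cdots w_{d_2},\qquad \xi_t=\frac{\varepsilon_t}{w(I_t)},\qquad
S(B)=\sum_{t=1}^n\xi_t\,\ind(I_t\in B),\qquad S^*=\sup_{R\text{ box}}|S(R)|.
\]
Suppose that $R\in\mathcal R$ meets $r_i$ strips in direction $i$. One of them is the $k_i$th, so $w_i\le r_i$ on $R$. Writing $w_i=\sum_{j=1}^{r_i}\ind(w_i\ge j)$ there, we get
\[
\sum_{t=1}^n\varepsilon_t\,\ind(I_t\in R)=\sum_{j_1=1}^{r_1}\cdots\sum_{j_{d_2}=1}^{r_{d_2}}S\big(R\cap\{w_1\ge j_1,\dots,w_{d_2}\ge j_{d_2}\}\big).
\]
Each set on the right is a disjoint union of at most $2^{d_2}$ boxes. So the sum is at most $S^*\prod_i(2r_i)$ in absolute value.

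On the other hand, the side of $R$ in direction $i$ contains at least $\max(1,r_i-2)\ge r_i/3$ whole strips. Hence $R$ contains at least $\prod_i(r_i/3)$ cells and, on $\widetilde A_n$, at least $L\prod_i(r_i/3)$ observations. Dividing gives
\begin{equation}\label{WS}
W_{m,k}\le 6^{d_2}S^*/L\qquad\text{on }\widetilde A_n .
\end{equation}

It remains to bound $ES^*$. For $A\in\F_{t-d}$, condition (A3)(ii) says that $P(A\cap\{I_t\in B\})\le C_3P(A)P(I_t\in B)$ for boxes $B$. Both sides are measures in $B$, so this extends to all Borel sets. Together with (A2)(i), it gives
\begin{align*}
E\big(\xi_t\,\ind(I_t\in B)\mid\F_{t-d}\big)&=0,\\
E\big(\xi_t^2\,\ind(I_t\in B)\mid\F_{t-d}\big)&\le\mu_t(B):=\sigma^2C_3\,E\big[w(I_t)^{-2}\,\ind(I_t\in B)\big].
\end{align*}
By (A3)(i), which extends to infinite endpoints by taking limits, each product of strips is expected to contain at most $C_2nM^{-d_2}+1$ of the points $Z_t$. Since $\sum_{j\in\Z}(1+|j|)^{-2}<3$ and $M\ge n^{1/(d_2+2)}/2$, we obtain
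\[
\sum_{t=1}^n\mu_t(\R^d)\le\sigma^2C_3\,3^{d_2}\big(C_2nM^{-d_2}+1\big)\le6^{d_2}\sigma^2(C_2+1)\,C_3\;n^{2/(d_2+2)}.
\]
Now apply Lemma~\ref{Lmax} to each of the $d$ residue classes of $t$ modulo $d$, and add the results. This yields
\begin{equation}\label{ES}
ES^*\le d\,c_d\,6^{d_2/2}\,\sigma\sqrt{(C_2+1)\,C_3}\;n^{1/(d_2+2)}.
\end{equation}
Finally, integrate \eqref{basic} over the inner cells, whose total $\nu$-measure is at most $(K+1)^{d_1}$. The assertion follows from \eqref{bias}, \eqref{WS} and \eqref{ES}.
\end{proof}

\subsection{A maximal inequality}\label{SS42}

\begin{lem}\label{Lmax}
Let $(I_t,\xi_t)$, $1\le t\le n$, take values in $\R^d\times\R$ and be adapted to a filtration $(\mathcal G_t)_{0\le t\le n}$. Let $\mu_1,\dots,\mu_n$ be nonrandom finite measures on $\R^d$ such that, for all $t$ and all Borel sets $B$,
\[
E\big(\xi_t\,\ind(I_t\in B)\mid\mathcal G_{t-1}\big)=0,\qquad
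E\big(\xi_t^2\,\ind(I_t\in B)\mid\mathcal G_{t-1}\big)\le\mu_t(B)\qquad\text{a.s.}
\]
Put $\mu=\sum_t\mu_t$ and $S(B)=\sum_t\xi_t\,\ind(I_t\in B)$. Then, with a constant $c_d$ depending only on $d$,
\[
E\Big[\sup_{R\text{ box}}|S(R)|\Big]\le c_d\sqrt{\mu(\R^d)} .
\]
\end{lem}

\begin{proof}
The supremum is measurable, since boxes with rational corners give the same values.

\emph{Moments.} Let $S_t(B)$ be the sum of the first $t$ terms of $S(B)$. By orthogonality, $E[S_t(B)^2]\le\mu(B)$. If $B$ and $B'$ are disjoint, then
\[
S(B)S(B')=\sum_{t=1}^n\xi_t\big\{\ind(I_t\in B)\,S_{t-1}(B')+\ind(I_t\in B')\,S_{t-1}(B)\big\}.
\]
The summands are martingale differences, and in each of them at most one indicator is nonzero. The $t$th summand therefore has second moment at most $\mu_t(B)\mu(B')+\mu_t(B')\mu(B)$. Using orthogonality again,
\begin{equation}\label{mixed}
E\big[S(B)^2S(B')^2\big]\le2\mu(B)\mu(B')\le\mu(B\cup B')^2 .
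\end{equation}

\emph{Change of scale.} The case $\mu=0$ is trivial. Otherwise, add to $\mu_1$ a Gaussian measure of mass $\mu(\R^d)$ and rescale the $\xi_t$. At the cost of a factor $\sqrt2$, we may thus assume that $\mu$ is a probability measure with full support. Let $\mu^{(i)}$ be its $i$th marginal, and put $\phi_i(y)=\mu^{(i)}((-\infty,y))+\frac12\mu^{(i)}(\{y\})$. Then $0<\phi_i<1$ and
\[
0<\mu^{(i)}([y,y'])\le2\big(\phi_i(y')-\phi_i(y)\big)\qquad\text{for }y<y'.
\]
Replace each coordinate $I_{t,i}$ by $\phi_i(I_{t,i})$, and each $\mu_t$ by its image. The $\phi_i$ are strictly increasing, so the hypotheses and the supremum are unchanged. Now $I_t\in(0,1]^d$, and the last display shows that
\begin{equation}\label{mass}
\mu^{(i)}(J)\le2|J|\quad\text{if the interval $J$ contains two distinct values $I_{s,i}$, $I_{t,i}$.}
\end{equation}

\emph{Halving.} A dyadic interval of level $l\ge0$ is a set $((j-1)2^{-l},j2^{-l}]\subseteq(0,1]$. A dyadic box of \emph{shape} $\ell\in\N_0^d$ is a product of such intervals with levels $\ell_1,\dots,\ell_d$. Write $|\ell|=\sum_i\ell_i$. Let $\mathcal H_\ell$ be the nonrandom family of dyadic boxes $H$ of shape $\ell$ with $\mu(H)\le4\cdot2^{-|\ell|/d}$. Define
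\[
\Delta_\ell=\max|S(H')S(H'')|^{1/2},
\]
where the maximum runs over $H\in\mathcal H_\ell$ and the $d$ ways of cutting $H$ into halves $H'$, $H''$. An empty maximum is zero. We claim that, for every outcome and every box $R=R_1\times\dots\times R_d$,
\begin{equation}\label{path}
|S(R)|\le|S((0,1]^d)|+2\cdot4^d\sum_{\ell\in\N_0^d}\Delta_\ell .
\end{equation}

Call a dyadic interval \emph{mixed} in direction $i$ if some of the values $I_{t,i}$ in it belong to $R_i$ and some do not. As $R_i$ is an interval, at most two intervals of each level are mixed in direction $i$. At sufficiently high levels none is.

Start with the single piece $(0,1]^d$. As long as some piece has a side that is mixed in its direction, cut that piece in two by halving this side. The process stops after finitely many cuts. The observations in any final piece lie either all inside $R$ or all outside $R$. Hence $|S(R)|$ is at most the final value of the total $\sum|S(H)|$, taken over the current pieces $H$.

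Every side of every piece that occurs is either $(0,1]$ or one half of a mixed interval. This has two consequences. First, at most $4^d$ pieces of any given shape ever occur. Second, by \eqref{mass}, a piece $H$ of shape $\ell$ satisfies $\mu(H)\le4\cdot2^{-\ell_i}$ for every $i$, and so belongs to $\mathcal H_\ell$. By \eqref{key}, cutting it raises the total by at most $2\Delta_\ell$. The total starts at $|S((0,1]^d)|$, which proves \eqref{path}.

\emph{Conclusion.} The boxes in $\mathcal H_\ell$ are disjoint, so \eqref{mixed} gives
\[
E\Delta_\ell^4\le d\sum_{H\in\mathcal H_\ell}\mu(H)^2\le4d\cdot2^{-|\ell|/d}.
\]
The right side of \eqref{path} does not depend on $R$. Its expectation is at most
\[
1+2\cdot4^d(4d)^{1/4}\sum_{\ell\in\N_0^d}2^{-|\ell|/(4d)}
=1+2\cdot4^d(4d)^{1/4}\big(1-2^{-1/(4d)}\big)^{-d}<\infty.\qedhere
\]
\end{proof}

\begin{rem}
For Theorem~\ref{T2} alone, Lemma~\ref{Lmax} can be replaced by the inequality of \citet{Wic69}, whose proof is brief. Given the design, the $\xi_t$ are independent and centred. Put $T(z)=\sum_t\xi_t\,\ind(I_t\preceq z)$. For fixed $z_{i+1},\dots,z_d$, the process $\max_{z_1,\dots,z_{i-1}}|T(z)|$ is a submartingale in $z_i$. Thus $d$ applications of Doob's inequality give $E[\max_zT(z)^2]\le4^d\sum_tE\xi_t^2$. Each $S(R)$ is a signed sum of $2^d$ values of $T$, so $ES^*\le4^d(\sum_tE\xi_t^2)^{1/2}$. For independent data, Section~\ref{SS41} and Doob's inequality are therefore the entire proof.
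\end{rem}

\end{document}
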